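\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\title{Exact Renormalization Group: The Legendre Duality in the Thermodynamic Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the Legendre transformation between the Wilsonian action and the effective average action, and ask whether it survives the thermodynamic limit. For the Ising model in dimension $d\geq3$, with any smooth infrared cut-off of bounded amplitude and at any small scale $k>0$, the regulated propagator is bounded uniformly in the volume and the background at every $T>T_c$, and at no $T<T_c$. Above $T_c$ the duality is a smooth diffeomorphism in infinite volume and the usual flow equation holds. Below $T_c$, for regulators of amplitude $k^2$ and all $d\geq2$, the regulated potential already has a flat part at finite $k$, and the zero mode adds a finite term to the flow. No truncation is made.
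\end{abstract}

\tableofcontents

\section{Introduction}

The exact renormalization group (RG) comes in two versions. One follows the Wilsonian action $S_k$ through the Wilson--Polchinski equation \cite{Wilson,Polchinski}. The other follows the effective average action $\Gamma_k$ through the equation of Wetterich, Ellwanger and Morris (WEM) \cite{Wetterich,Ellwanger,Morris}, which arose independently in the theory of liquids \cite{Parola}. Morris related the two by a Legendre transformation, and Caillol \cite{Caillol} gave this duality its simplest form. When the model is written as a Hubbard--Stratonovich field theory over a non-Gaussian reference system, $-S_k$ is the free energy of a ``$k$-system'', whose interaction is depleted at small wave numbers by a regulator $R_k$. Its Legendre transform is $\Gamma_k$, up to a quadratic form. The same $k$-system underlies the lattice RG of \cite{Machado}.

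For finitely many variables the duality follows from convexity, and the WEM equation has been derived rigorously for regularized field theories \cite{Ziebell}. In infinite volume, however, the duality is a smooth change of variables only if the $k$-system has no phase transition of its own. The regulator is commonly expected to ensure this by keeping a gap in the spectrum of $\Gamma_k^{(2)}+R_k$. In the derivative expansion, with suitable regulators, the gap of the ordered phase closes only as $k\to0$ \cite{Berges,Caillol2,Pelaez,Review}. An argument for a class of untruncated background-field flows is given in \cite{LPV}. Singularities at finite $k$ have also been found within approximations, notably with a sharp cut-off \cite{ABP}.

Rigorous results have not settled the question, because a momentum cut-off makes the $k$-system frustrated and of range $1/k$. Ferromagnetic flows are controlled throughout the disordered phase by the inequality of Ding, Song and Sun \cite{DSS,BD}. Small perturbations are accessible by stability arguments \cite{DS}, but the regulator of \cite{Caillol} is not small. It is a Kac repulsion of fixed strength, whose classical theory concerns the limit of infinite range \cite{LP}. In the ordered phase, stability under long-range perturbations is known at sufficiently low temperature \cite{GGR,Usuki}. So are the pathologies of block-spin maps \cite{EFS}.

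Here we decide the question for the Ising model at small $k$ and at every non-critical temperature. Above $T_c$ the duality of \cite{Caillol} extends to infinite volume, in all backgrounds. Below $T_c$ the gap closes at a non-zero scale. For the regulators in common use it closes in a uniform background, and we find the term that the usual flow equation then misses. This dichotomy is our main result. It holds for all smooth regulators of bounded amplitude if $d\geq3$, and for those of amplitude $o(k)$ if $d=2$.

Section~\ref{model} defines the model and states the results. Sections~\ref{high} and~\ref{low} treat the two phases, and section~\ref{flow} the flow in the coexistence region. We conclude in section~\ref{concl}. Two groups of estimates are deferred to the appendices.

We restrict ourselves to the nearest-neighbour Ising model, or equivalently the lattice gas. The critical temperature itself is not treated.

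\section{The $k$-system on the lattice}\label{model}

\subsection{The duality in finite volume}

Let $\T=(\Z/N\Z)^d$ with $d\geq2$. Distances $|x-y|$ are in the sup norm, and $\|\cdot\|$ is the operator norm on $\ell^2$. Put $P_{xy}=\beta$ for nearest neighbours and $P_{xy}=0$ otherwise. We write $\beta_c$ for the critical coupling and $m^*$ for the spontaneous magnetization. The $k$-system is the probability measure $\nu$ on $\sigma\in\{\pm1\}^\T$ with partition function
\begin{equation}
e^{W_k[J]}=\sum_\sigma\exp\Big(\tfrac12\,\sigma\cdot(P-R_k)\cdot\sigma+J\cdot\sigma\Big).
\end{equation}
The regulator $R_k$ is the operator $P_0^k$ of \cite{Caillol}. Adding a constant to the diagonal of $P$ only shifts $W_k$, so $P-R_k$ may serve as the covariance of a Gaussian field $\varphi$. Then $e^{W_k[J]}$ is the average of $\prod_x2\cosh(J_x+\varphi_x)$, which by definition is $e^{-S_k[J]}$. The duality reads
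\begin{equation}\label{dual}
S_k=-W_k,\qquad \Gamma_k[\Phi]+\tfrac12\,\Phi\cdot R_k\cdot\Phi=\sup_J\big(J\cdot\Phi+S_k[J]\big).
\end{equation}
For finite $N$ the map $J\mapsto\Phi=\nu(\sigma)$ is a diffeomorphism onto $(-1,1)^\T$. The covariance matrix of $\nu$ is $W_k^{(2)}=(\Gamma_k^{(2)}+R_k)^{-1}$. For uniform $\Phi$, the potential $U_k=N^{-d}\Gamma_k$ obeys the WEM equation
\begin{equation}\label{WEM}
\partial_kU_k(\Phi)=\frac1{2N^d}\sum_q\partial_k\widetilde R_k(q)\,\widetilde W_k^{(2)}(q).
\end{equation}
The inverse of the gap, in the least favourable background, is
\begin{equation}
\chi_k=\limsup_{N\to\infty}\ \sup_J\big\|W_k^{(2)}[J]\big\| .
\end{equation}

\subsection{Regulators}

We take $R_k$ to be a real even kernel on $\Z^d$, continuously differentiable in $k>0$ with values in $\ell^1$, such that
\begin{equation}\label{reg}
\widetilde R_k(q)\geq0,\qquad |R_k(x)|\leq c_p\,a_k\,k^d(1+k|x|)^{-p}\quad\text{for every }p,
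\end{equation}
with an amplitude $a_k\leq1$. On $\T$ it is periodized, and satisfies the same bounds, with other constants $c_p$, when $N\geq1/k$.

The cut-off of \cite{Caillol} multiplies the pair potential by a smooth, compactly supported function of $q/k$; it has $a_k=1$. The usual choices $q^2/(e^{q^2/k^2}-1)$ and $k^2e^{-q^2/k^2}$, periodized in $q$, have $a_k=k^2$. Constants $C,c$ below depend only on $d$, $\beta$ and the $c_p$, unless indicated.

\subsection{Results}

\begin{theorem}\label{T1}
Let $\beta<\beta_c$. There are $\chi<\infty$ and $k_0>0$ such that the following holds for $0<k\leq k_0$.

{\rm(i)} Let $N$ be large, $J$ arbitrary, and $G$ the covariance of the model without regulator in the source $J-R_k\Phi$. Then $\|G\|\leq\chi$ and
\begin{equation}\label{RPA}
\big\|W_k^{(2)}[J]-(G^{-1}+R_k)^{-1}\big\|\leq Ck^{d/2}|\ln k|^{2d}.
\end{equation}
In particular $\chi_k\leq\chi+1$.

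{\rm(ii)} Each vertex $S_k^{(n)}(J;x_1,\dots,x_n)$, $n\geq2$, decays faster than any power of the diameter of $\{x_1,\dots,x_n\}$, uniformly in $J$ and in large $N$.

{\rm(iii)} On $\Z^d$ the $k$-system has a unique Gibbs state for each bounded source. The map $J\mapsto\Phi$ is a $C^\infty$ diffeomorphism from $\ell^\infty(\Z^d)$ onto its open unit ball.

{\rm(iv)} The limiting potential is smooth on $(-1,1)$ and satisfies
\begin{equation}\label{WEMinf}
\partial_kU_k(\Phi)=\frac12\int_{[-\pi,\pi]^d}\frac{d^dq}{(2\pi)^d}\,
\frac{\partial_k\widetilde R_k(q)}{\widetilde\Gamma_k^{(2)}(\Phi;q)+\widetilde R_k(q)} .
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
Let $\beta>\beta_c$. Suppose that $d\geq3$, or that $d=2$ and $a_k=o(k)$. Then $\chi_k=\infty$ for all sufficiently small $k>0$.
\end{theorem}

\begin{theorem}\label{T3}
Let $\beta>\beta_c$, $d\geq2$ and $a_k=o(k)$. There are numbers $m_k\to m^*$ and $\eta_k\to0$, as $k\to0$, such that for all sufficiently small $k>0$:

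{\rm(i)} The Wilsonian potential $\lim_NN^{-d}S_k[j]$, for uniform $j$, has a cusp at $j=0$ with slopes $\pm m_k$. The limiting potential satisfies
\begin{equation}\label{flat}
U_k(\Phi)=U_k(0)-\tfrac12\widetilde R_k(0)\,\Phi^2\qquad\text{for }|\Phi|\leq m_k .
\end{equation}

{\rm(ii)} For $|\Phi|<m_k$, every limit point of $N^{-d}\,\widetilde W_k^{(2)}(q=0)$ lies between $m_k^2-\Phi^2-\eta_k$ and $m_k^2-\Phi^2$.
\end{theorem}

\section{The disordered phase}\label{high}

Write $R=R_k$. The proof of \eqref{RPA} uses three facts about $R$: it is positive semi-definite, the row sums of $|R|$ are bounded by a constant $a$, and its entries are bounded by $\epsilon=Ck^d$. We put $a'=2d\beta+a$. The idea is to assume a bound on the covariance, derive an Ornstein--Zernike equation from it, and recover a better bound.

\subsection{Two preliminary bounds}

For a finite Ising ferromagnet in an arbitrary source, $\Cov(\sigma_x,\sigma_y)$ is at most its value at zero source \cite[Corollary 1.3]{DSS}. It is non-negative by the FKG inequality. At zero source it is at most the magnetization at the centre of a box of radius $|x-y|-1$ with plus boundary condition, which decays exponentially for $\beta<\beta_c$ \cite{ABF}. So without regulator, on any subset of $\T$, at any coupling up to $\beta$ and in any source,
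\begin{equation}\label{DSS}
0\leq\Cov(\sigma_x,\sigma_y)\leq A_0e^{-c|x-y|}.
\end{equation}
Take $A_0\geq1$ and let $\chi=\sum_{x\in\Z^d}A_0e^{-c|x|}$.

Let $\nabla_zF$ be half the difference between the values of $F$ at $\sigma_z=1$ and $\sigma_z=-1$. Define
\[
\mathcal E(F,F)=\sum_z\nu\big(\Var(F\mid\sigma_y,\,y\neq z)\big)\leq\sum_z\nu\big((\nabla_zF)^2\big).
\]
The next lemma is a known consequence of stochastic localization \cite{EKZ,CE,BD}. Its proof is recalled in appendix~\ref{appA}.

\begin{lemma}\label{gap}
Let $t\leq1$. Suppose that the model with interaction $s(P-R)$ has covariance of norm at most $K$ for all $s\in[0,t]$ and all sources. Then the model with interaction $t(P-R)$ satisfies $\Var F\leq e^{2a'K}\mathcal E(F,F)$ in every source.
\end{lemma}

\subsection{An Ornstein--Zernike equation}

Assume the hypothesis of Lemma~\ref{gap} with $K=\chi+2$, and rename $tP$ and $tR$ as $P$ and $R$. Let $W$ be the covariance matrix of $\nu$, and let $h=R(\sigma-\Phi)$. This field is small:
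\begin{equation}\label{hsmall}
\nu(h_y^2)\leq K\sum_zR_{yz}^2\leq Ka\epsilon .
\end{equation}
The measure $\nu$ is the model without regulator in the source $J-R\Phi$, reweighted by $\exp(-\frac12(\sigma-\Phi)\cdot R\cdot(\sigma-\Phi))$. Let $G$ be the covariance before reweighting. Let $B_x$ be the box of radius $\ell$ about $x$ and $b$ its number of sites. Set
\[
\delta_\ell=Ce^{-c\ell/3},\qquad \rho_x(\sigma)=\delta_\ell+\epsilon b^2+\sum_{y\in B_x}|h_y| .
\]
We claim that for $y\in B_x$
\begin{equation}\label{local}
\Cov\big(\sigma_x,\sigma_y\mid\sigma\text{ outside }B_x\big)=G_{xy}+O(\rho_x),
\end{equation}
even if one outside spin is replaced by any value in $[-1,1]$.

As a function of the spins in $B_x$, the exponent of the reweighting factor varies by at most $C(\epsilon b^2+\sum_{B_x}|h_y|)$. Dropping it changes the covariance by $O(\rho_x)$, so it suffices to treat the model without regulator. If $|x-y|>\ell/2$, both covariances are at most $\delta_\ell$ by \eqref{DSS}. Otherwise, note that $\sigma_x+\sigma_y\pm\sigma_x\sigma_y$ are increasing functions. By FKG and \eqref{DSS}, each of $\sigma_x$, $\sigma_y$, $\sigma_x\sigma_y$ then has covariance $O(e^{-c\ell/2})$ with any spin on the faces of $B_x$. Their expectations therefore depend on the boundary condition by at most $\delta_\ell$. The measure on the torus is a mixture over boundary conditions, and \eqref{local} follows.

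Now define
\[
F_x=\nu(\sigma_x\mid\sigma\text{ outside }B_x),\qquad Y_x=F_x+\sum_{y\in B_x}G_{xy}(R\sigma)_y .
\]
For $z\notin B_x$, interpolate $\sigma_z$ from $-1$ to $1$. By \eqref{local},
\[
\nabla_zF_x=\sum_{y\in B_x}\big(G_{xy}+O(\rho_x)\big)(P-R)_{yz}.
\]
The terms $G_{xy}R_{yz}$ cancel in $\nabla_zY_x$. If $P_{yz}\neq0$, then $|x-y|=\ell$ and $G_{xy}\leq\delta_\ell$. For $z\in B_x$ we have $\nabla_zF_x=0$, so $|\nabla_zY_x|\leq\chi\epsilon$. In all cases
\[
|\nabla_zY_x|\leq C\rho_xH_{xz},\qquad H_{xz}=\sum_{y\in B_x}\big(\delta_{yz}+P_{yz}+|R_{yz}|\big).
\]
The row and column sums of $H$ are at most $Cb$. Put $\bar\rho^{\,2}=\max_x\nu(\rho_x^2)$. Lemma~\ref{gap} gives $\Var(v\cdot Y)\leq Cb^2\bar\rho^{\,2}\,v\cdot v$ for every vector $v$. By the Cauchy--Schwarz inequality, the matrix $\Cov(Y_x,\sigma_y)$ has norm at most $Cb\bar\rho$.

The law of total covariance reads
\[
W_{xy}=\nu\big(\Cov(\sigma_x,\sigma_y\mid\sigma\text{ outside }B_x)\big)+\Cov(F_x,\sigma_y).
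\]
Let $G^\ell$ be $G$ with the entries $|x-y|>\ell$ set to zero, so that $\|G-G^\ell\|\leq\delta_\ell$. By \eqref{local}, the first term is $G^\ell+O(b\bar\rho)$ in norm. By the bound on $Y$, the second is $-G^\ell RW+O(b\bar\rho)$. Hence
\begin{equation}\label{OZ}
\|(1+GR)W-G\|\leq Cb\bar\rho .
\end{equation}

Positivity of $R$ enters at this point. It gives $0\leq(G^{-1}+R)^{-1}\leq G$, so
\[
(1+GR)^{-1}=1-(G^{-1}+R)^{-1}R
\]
has norm at most $1+\chi a$, however large $a$ is. Choose $\ell=\lceil(3/c)\ln(1/\epsilon)\rceil$. Then \eqref{hsmall} gives $\bar\rho\leq Cb\sqrt\epsilon$, and \eqref{OZ} yields \eqref{RPA}. For small $k$ we conclude that $\|W\|\leq\chi+1$.

It remains to remove the assumption. At fixed $N$, the supremum over sources of the norm of the covariance is continuous in $t$, since the densities depend on $t$ continuously, uniformly in the source. It is at most $1$ at $t=0$. We have shown that if it is at most $\chi+2$ on $[0,t]$, then it is at most $\chi+1$ at $t$. So it never reaches $\chi+2$. This proves Theorem~\ref{T1}(i). Lemma~\ref{gap} now applies at $t=1$, and part (ii) is deduced from it in appendix~\ref{appA}. QED.

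\subsection{Infinite volume}

Send the sources outside a finite set $\Lambda$ to $+\infty$, and then let $N\to\infty$. This shows that the bounds of part (ii) hold in every finite $\Lambda\subset\Z^d$, in any source. Since moments are polynomials in cumulants, the derivative with respect to $J_y$ of any fixed correlation function has a bound that is summable in $y$ and independent of $\Lambda$ and $J$.

A boundary condition acts as a source that is bounded by $a'$ and tends to zero at each site as $\Lambda\uparrow\Z^d$. The Gibbs state is therefore unique. For the same reason it is continuous under bounded pointwise convergence of the source. Taylor's formula for each cumulant holds with a remainder that is uniform in $\Lambda$, so $J\mapsto\Phi$ is $C^\infty$ on $\ell^\infty$, with derivative $W_k^{(2)}$.

Let $t_x=\tanh\big(J_x+\sum_{y\neq x}(P-R)_{xy}\sigma_y\big)$ be the conditional mean of $\sigma_x$. From $\Phi_x=\nu(t_x)$ we get
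\begin{equation}\label{apriori}
|J_x-\operatorname{artanh}\Phi_x|\leq a' .
\end{equation}
Thus $\Phi$ lies in the open unit ball. Conversely, given $\Phi$ in that ball, solve for the source in each finite $\Lambda$. By \eqref{apriori} a subsequence converges boundedly and pointwise, and the limit is a source for $\Phi$.

For invertibility, work first in finite volume with $F=v\cdot\sigma$ and $F'=\sum_xv_x(\sigma_x-t_x)$. Conditioning on all spins but one gives
\begin{align*}
\Cov(F,F')&=\sum_xv_x^2\,\nu(1-t_x^2)\geq\frac{v\cdot v}{\cosh^2(\|J\|_\infty+a')},\\
\Var F'&=\sum_xv_x\,\nu\big((1-t_x^2)\nabla_xF'\big)\leq(1+a')\,v\cdot v .
\end{align*}
By Cauchy--Schwarz, $W_k^{(2)}$ is bounded below by a positive constant that depends only on $\|J\|_\infty$ and $a'$. This passes to $\Z^d$.

Jaffard's theorem \cite{Jaffard} states that if a matrix on $\Z^d$ is invertible on $\ell^2$ and its entries are $O((1+|x-y|)^{-p})$ with $p>d$, then so are those of its inverse. Hence $W_k^{(2)}[J]$ is invertible on $\ell^\infty$, and so is its average along any segment of sources. The second fact makes $J\mapsto\Phi$ injective, and the first makes its inverse smooth. This proves (iii).

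For uniform $\Phi$, the source on $\T$ is uniform and bounded, by \eqref{apriori}. Any limit point of the torus measures is a Gibbs state with magnetization $\Phi$, and (iii) identifies it uniquely. So the sources converge to a smooth function of $\Phi$, which is $U_k'(\Phi)+\widetilde R_k(0)\Phi$. The right side of \eqref{WEM} equals $\frac12\sum_{x\in\Z^d}\partial_kR_k(x)W_k^{(2)}(0,x)$. It converges boundedly, and uniqueness makes the limit continuous in $k$. Integrating in $k$ and passing to the limit gives \eqref{WEMinf}. QED.

\section{The ordered phase}\label{low}

The following picture motivates the proof. To avoid long-range order, the system must break into domains of size $1/k$, whose walls cost an amount of order $k$ per unit volume. The regulator charges only $a_k$ for order, so it loses when $a_k\ll k$. When $a_k$ is of order one we weaken its effect by freezing most spins, a device borrowed from \cite{EFS}. We then run a Peierls argument on Pisztora's coarse graining \cite{Pisztora}, as was done for random fields in \cite{DLX}. The key step is Lemma~\ref{decouple}, which handles the frustration.

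In this section $o(1)$ denotes a quantity that tends to zero when $N\to\infty$ and then $k\to0$.

\subsection{Two backgrounds}

We choose a set $\Sigma\subset\T$ and let $\Omega$ be the set of sites within distance $2w$ of it. We partition $\Omega$ into cells $Q_u$ indexed by a torus $\T'=(\Z/M\Z)^{d'}$. To do so, cut each of the first $d'$ coordinate circles into $M$ intervals of lengths between $L$ and $2L$. A cell is the part of $\Omega$ that projects onto a product of such intervals.

\begin{itemize}
\item[(A)] If $a_k=o(k)$, take $\Sigma=\Omega=\T$, $d'=d$ and $L=4w$. Let $w\to\infty$ as $k\to0$, so slowly that $kL\to0$ and $L^{d-1}a_k/k\to0$.
\item[(B)] If $d\geq3$, take $d'=2$, $L=\lfloor1/k\rfloor$ and $w=\lfloor\ln^2L\rfloor$. Let $\Sigma$ be the square grid of lines, in the plane $x_3=\dots=x_d=0$, through the midpoints of the intervals. Then $\Omega$ is a planar network of thick tubes.
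\end{itemize}

Put $J_x=-\sum_{y\notin\Omega}(P-R_k)_{xy}$ on $\Omega$, and send $J_x\to+\infty$ elsewhere. In the limit, the spins of $\Omega$ follow the zero-source Ising model on $\Omega$, reweighted by $e^{-V}$ with $V=\frac12\sum_{x,y\in\Omega}R_k(x-y)\sigma_x\sigma_y$. We call this measure $\nu$ in the rest of the section. We shall prove that
\begin{equation}\label{LRO}
\nu(\bar\sigma^2)\geq m^{*2}-o(1),\qquad\bar\sigma=\frac1{|\Sigma|}\sum_{x\in\Sigma}\sigma_x .
\end{equation}
Since $\nu(\bar\sigma)=0$, testing the covariance on the indicator of $\Sigma$ then gives $\sup_J\|W_k^{(2)}\|\geq|\Sigma|\,m^{*2}/2$ for small $k$ and large $N$. This grows at least like $N^2$, which proves Theorem~\ref{T2}.

The strength of the regulator between cells is measured by
\[
\kappa=\sum_{z\in\T'}(1+|z|)\max_u\sum_{x\in Q_u,\ y\in Q_{u+z}}|R_k(x-y)| .
\]
By \eqref{reg}, $\kappa\leq C\max_u|Q_u|^2\,a_kk^d(kL)^{-d'-1}$. This is at most $CL^{d-1}a_k/k$ in case (A), and at most $Cw^{2d-2}k^{d-2}$ in case (B). In both cases $\kappa=o(1)$.

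\subsection{Good cells}

Open each edge of $\Omega$ joining equal spins independently with probability $1-e^{-2\beta}$. We keep the name $\nu$ for the joint law of the spins and the set $\omega$ of open edges. Let $\PP$ be the random-cluster measure on $\Omega$, that is, the law of $\omega$ when $V=0$. By the Edwards--Sokal coupling,
\begin{equation}
\nu(\omega)\propto\PP(\omega)f(\omega),
\end{equation}
where $f(\omega)$ is the average of $e^{-V}$ when the clusters of $\omega$ receive independent uniform signs.

For $S\subset\T'$, let $S^r$ be the set of cells within distance $r$ of $S$, and $Q(S)$ the union of the cells of $S$. A \emph{long path} is an open path whose ends lie in cells at distance at least $2$. A cell $u$ is \emph{good} if $Q(u^1)$ contains a long path and all long paths in $Q(u^2)$ belong to a single cluster $\mathcal K_u$ of the configuration restricted to $Q(u^3)$. Otherwise it is \emph{bad}. If $u$ and $v$ are neighbouring good cells, then $\mathcal K_u$ and $\mathcal K_v$ intersect. For $x\in Q_u$, let $\mathcal L_x$ be the event that a long path starts at $x$.

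\begin{lemma}\label{cells}
There is $\delta=o(1)$ such that, for every $u$, every $x\in\Sigma\cap Q_u$ and every configuration $\xi$ of the edges not inside $Q(u^3)$,
\[
\PP(u\text{ is bad}\mid\xi)\leq\delta,\qquad\PP(\mathcal L_x\mid\xi)\geq m^*-\delta .
\]
\end{lemma}
The proof is in appendix~\ref{appB}.

\subsection{Decoupling the regulator}

Paths and components of cells refer to nearest-neighbour steps unless stated otherwise. Fix $S\subset\T'$ and let $D$ be the set of edges inside $Q(S^3)$. Let $\mathcal C_S$ be the following event, which depends only on the edges outside $D$:
\begin{quote}
for each component $A$ of $\T'\setminus S^6$, at most one cluster of $\omega\setminus D$ meets both $Q(A\setminus S^8)$ and $Q(S^6)$.
\end{quote}

\begin{lemma}\label{decouple}
For every configuration $\xi\in\mathcal C_S$ of the edges outside $D$, and every event $\mathcal A$ depending on $\omega$,
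\[
e^{-C\kappa|S|}\,\PP(\mathcal A\mid\xi)\leq\nu(\mathcal A\mid\xi)\leq e^{C\kappa|S|}\,\PP(\mathcal A\mid\xi).
\]
\end{lemma}

\noindent\emph{Proof.} Let $V_A$ be the part of $V$ made of pairs with both sites in $Q(A\setminus S^8)$. For each displacement $z$, fix a path of cells from $0$ to $z$ with at most $d'|z|+1$ cells. If a pair of sites in $Q_u\times Q_{u+z}$ appears in no $V_A$, the translate of this path by $u$ meets $S^8$. This happens for at most $(d'|z|+1)|S^8|$ values of $u$. Hence
\[
\Big|V-\sum_AV_A\Big|\leq C\kappa|S|
\]
for all spin configurations.

Consider the clusters of $\xi$ that meet $Q(A\setminus S^8)$. With at most one exception they avoid $Q(S^6)$. These lie in $Q(A)$ and remain clusters of $\omega$ whatever the state of $D$. Condition on the signs of the exceptional clusters. The average of $\prod_Ae^{-V_A}$ then factorizes over $A$. Since $V_A$ is even in the spins, its factor does not depend on the sign of the exceptional cluster of $A$. So the average is a function $g(\xi)$ of $\xi$ alone, and $|\ln f(\omega)-\ln g(\xi)|\leq C\kappa|S|$. The lemma follows from $\nu(\mathcal A\mid\xi)=\PP(f1_{\mathcal A}\mid\xi)/\PP(f\mid\xi)$. QED.

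\medskip
We shall use the following criterion.
\begin{itemize}
\item[$(*)$] The event $\mathcal C_S$ occurs if any two cells at distance $7$ from $S$ (possibly equal) that lie in the same component of $\T'\setminus S^6$ are joined by a path of good cells avoiding $S^6$.
\end{itemize}
Indeed, follow an open path from $Q(A\setminus S^8)$ until just before it enters $Q(S^6)$. It ends in a cell $v\in A$ at distance $7$ from $S$, and it is long, so it is connected to $\mathcal K_v$. For good cells $v\notin S^6$, the clusters $\mathcal K_v$ use no edge of $D$. They are connected to each other along any path of such cells.

\subsection{The Peierls estimate}

Any set $S$ contains at least $13^{-d'}|S|$ cells $u$ with disjoint $Q(u^3)$. Lemmas~\ref{cells} and~\ref{decouple} therefore give
\begin{equation}\label{peierls}
\nu\big(\text{all cells of }S\text{ are bad, and }\mathcal C_S\big)\leq\zeta^{|S|},\qquad\zeta=e^{C\kappa}\delta^{13^{-d'}}=o(1).
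\end{equation}

Let $\mathcal B$ be the set of bad cells. Cells outside $\mathcal B^6$ are called \emph{safe}; they are good. The components of $\mathcal B^6$, with diagonal steps allowed, are called \emph{islands}. An island has the form $S^6$, where $S$ is its set of bad cells, and $S$ is connected by steps of length at most $13$. There are at most $C^s$ such sets of size $s$ through a given cell. Cells at distance $1$ from an island are safe.

An island is \emph{large} if its diameter exceeds $M/4$, and \emph{small} otherwise. A small island $X$ lifts to $\Z^{d'}$. All components of its complement have diameter at most $M/4$ except one, its \emph{exterior}. In each component, the cells at distance $1$ from $X$ form a connected set, by Kesten's theorem in the form given by Tim\'ar \cite{Timar}. A path whose ends lie in one component can thus be diverted around $X$ through safe cells. Doing this island by island gives:
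\begin{itemize}
\item[$(**)$] If a path of cells meets only small islands, and its ends lie in the same component of the complement of each of them, then its ends are joined by a path of safe cells.
\end{itemize}

Suppose first that $S^6$ is the union of all the large islands. A large island enlarged by one cell is connected and avoids every small island. By its size, it lies in the exterior of each. So $(**)$ and $(*)$ show that $\mathcal C_S$ occurs. For large $M$, each large island has at least $M/60$ bad cells. Summing \eqref{peierls} over non-empty families of such islands gives
\[
\nu(\text{there is a large island})\leq\exp\Big(M^{d'}\sum_{s\geq M/60}(C\zeta)^s\Big)-1,
\]
which tends to zero as $N\to\infty$ when $k$ is small.

Suppose next that all islands are small, and let $S^6$ be one of them. The set $S^7$ is connected and avoids every other island, so it lies in one component of the complement of each. Again $\mathcal C_S$ occurs.

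Call a cell \emph{free} if all islands are small and it lies in the exterior of each. An island with $s$ bad cells that contains or surrounds $u$ lies within distance $Cs$ of $u$. Hence, uniformly in $u$,
\begin{equation}\label{free}
\nu(u\text{ is not free})\leq o(1)+\sum_{s\geq1}Cs^{d'}(C\zeta)^s=o(1).
\end{equation}
By $(**)$, any two free cells $u,v$ are joined by a path of good cells. So $\mathcal K_u$ and $\mathcal K_v$ are connected.

\subsection{Long-range order}

Let $x\in\Sigma\cap Q_u$. By $(*)$, the event $\mathcal C_{\{u\}}$ occurs if all cells at distance $7$ from $u$ are good. By \eqref{free} this has probability $1-o(1)$. Lemmas~\ref{cells} and~\ref{decouple} then give
\begin{equation}\label{dens}
\nu(\mathcal L_x)\geq m^*-o(1).
\end{equation}

Let $y\in\Sigma\cap Q_v$ with $|u-v|\geq2$. If $\mathcal L_x$ and $\mathcal L_y$ occur and both cells are free, then $\sigma_x=\sigma_y$. If $\mathcal L_x$ fails, the cluster of $x$ lies in $Q(u^1)$ and does not contain $y$. Reversing its sign changes $V$ by at most $C\kappa$. So the mean of $\sigma_x$, given $\omega$ and the other signs, is $O(\kappa)$. The same holds for $y$. Therefore
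\[
\nu(\sigma_x\sigma_y)\geq\nu(\mathcal L_x\cap\mathcal L_y)-o(1).
\]
Average over $x,y\in\Sigma$. The pairs in nearby cells form a vanishing fraction, and we obtain
\[
\nu(\bar\sigma^2)\geq\nu\bigg(\Big(\frac1{|\Sigma|}\sum_{x\in\Sigma}1_{\mathcal L_x}\Big)^2\bigg)-o(1)\geq m^{*2}-o(1)
\]
by Jensen's inequality and \eqref{dens}. This is \eqref{LRO}. QED.

\section{The flow in the coexistence region}\label{flow}

We now prove Theorem~\ref{T3}. We are in case (A), so no spin is frozen and $\bar\sigma$ is the magnetization per site. Let $\nu_j$ be the $k$-system in the uniform source $j$. The limit $p_k(j)=\lim_NN^{-d}W_k[j]$ exists because the interaction is summable. It is even and convex. Let $m_k$ be its right derivative at $0$.

By \eqref{LRO} there are numbers $\mu_k\to m^*$ with $\liminf_N\nu_0(\bar\sigma^2)\geq\mu_k^2$. For $0<m<\mu_k$, the probability $\nu_0(\bar\sigma\geq m)$ stays bounded away from zero. So $p_k(j)\geq p_k(0)+m|j|$, and $m_k\geq\mu_k$.

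Let $p_0$ be the pressure without regulator. Then $|p_k-p_0|\leq Ca_k$. Combining this with $m_k\leq(p_k(j)-p_k(0))/j$ for $j>0$ gives $\limsup_{k\to0}m_k\leq m^*$. Hence $m_k\to m^*$. The Legendre transform of $p_k$ is constant on $[-m_k,m_k]$, which by \eqref{dual} is equation~\eqref{flat}.

For $|\Phi|<m_k$, let $j_N$ be the source that gives magnetization $\Phi$ on $\T$. By convexity $j_N\to0$. The exponential Chebyshev inequality then shows that $\nu_{j_N}(|\bar\sigma|>m)\to0$ for every $m>m_k$. Thus $\limsup_N\nu_{j_N}(\bar\sigma^2)\leq m_k^2$. In the other direction,
\[
\nu_{j_N}(\bar\sigma^2)=\frac{\nu_0\big(\bar\sigma^2\cosh(N^dj_N\bar\sigma)\big)}{\nu_0\big(\cosh(N^dj_N\bar\sigma)\big)}\geq\nu_0(\bar\sigma^2),
\]
because both factors increase with $|\bar\sigma|$. Since $N^{-d}\widetilde W_k^{(2)}(q=0)=\nu_{j_N}(\bar\sigma^2)-\Phi^2$, part (ii) follows with $\eta_k=m_k^2-\mu_k^2$. QED.

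\medskip
For $|\Phi|<m_k$ and large $N$, equation~\eqref{WEM} thus becomes
\begin{equation}\label{corrected}
\partial_kU_k(\Phi)=\frac1{2N^d}\sum_{q\neq0}\partial_k\widetilde R_k(q)\,\widetilde W_k^{(2)}(q)
+\frac12\,\partial_k\widetilde R_k(0)\,\big(m_k^2-\Phi^2+r_N\big),
\end{equation}
where $\limsup_N|r_N|\leq\eta_k$. The passage from \eqref{WEM} to \eqref{WEMinf} assumes that the single mode $q=0$ is negligible. Here it is macroscopically occupied, as in Bose condensation. The term $-\frac12\partial_k\widetilde R_k(0)\Phi^2$ that it contributes is exactly the flow of the parabola \eqref{flat}. The derivative expansion produces this parabola asymptotically as $k\to0$ \cite{Berges,Caillol2,Pelaez}. The exact potential reaches it at a non-zero scale.

\section{Conclusion}\label{concl}

Theorems~\ref{T1} and~\ref{T2} give the range of validity of the duality \eqref{dual} as a uniformly regular change of variables. For $\beta\neq\beta_c$, under the conditions on $d$ and $a_k$ of Theorem~\ref{T2}, and for all small $k>0$,
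\[
\chi_k<\infty\quad\Longleftrightarrow\quad\beta<\beta_c .
\]
In the disordered phase the duality holds directly on $\Z^d$, and the random phase formula \eqref{RPA} is accurate in every background. In the ordered phase no regulator of this class keeps the gap open. For amplitudes $a_k=o(k)$, the relation \eqref{dual} survives as a Legendre--Fenchel transform, but a whole interval of fields corresponds to one source and the flow takes the form \eqref{corrected}.

Several cases remain open. We have not treated $\beta=\beta_c$, nor the ordered phase in $d=2$ when $a_k$ is not $o(k)$. For the cut-off of \cite{Caillol} in $d\geq3$, the singular backgrounds that we construct are inhomogeneous, with most spins saturated; we do not decide what happens in a uniform one. The sharp cut-off and the regulator $(k^2-q^2)_+$ violate \eqref{reg} and are not covered. Finally, we have not determined how the scale at which the gap closes depends on $\beta-\beta_c$.

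\appendix

\section{Spectral gap and decay of the vertices}\label{appA}

\subsection{Proof of Lemma~\ref{gap}}

Put $\Pi=t(P-R+a')$, so that $0\leq\Pi\leq2a'$. Sample $\sigma$ from $\nu$ and observe $X_s=s\,\Pi^{1/2}\sigma+\mathsf b_s$ for $s\leq1$, where $\mathsf b$ is an independent standard Brownian motion. The conditional law $\nu_s$ of $\sigma$ is an Ising model with interaction $(1-s)\Pi$ and source $J+\Pi^{1/2}X_s$. Its covariance has norm at most $K$. The martingale $\nu_s(F)$ has quadratic variation $|\Pi^{1/2}\Cov_s(\sigma,F)|^2ds$, so
\[
\frac d{ds}\,\mathbb E\Var_sF=-\mathbb E\,\big|\Pi^{1/2}\Cov_s(\sigma,F)\big|^2\geq-2a'K\,\mathbb E\Var_sF .
\]
Thus $\Var F\leq e^{2a'K}\mathbb E\Var_1F$. Since $\nu_1$ is a product measure, $\Var_1F$ is at most the sum of its single-site conditional variances. Conditioning on $X$ can only decrease their mean, so $\mathbb E\Var_1F\leq\mathcal E(F,F)$. QED.

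\subsection{Proof of Theorem~\ref{T1}(ii)}

We use the standard passage from a spectral gap to decay of correlations \cite{SZ}. Let $T_s$ be the heat-bath semigroup of $\nu$, whose Dirichlet form is $\mathcal E$. Its gap is at least $\lambda=e^{-2a'K}$. For every $\tau>0$,
\[
W_k^{(2)}(x,y)=\int_0^\tau\mathcal E(T_s\sigma_x,\sigma_y)\,ds+\Cov(T_\tau\sigma_x,\sigma_y).
\]
Put $\Delta_{xy}=|(P-R)_{xy}|$. Couple two copies of the dynamics that differ initially only at $y$. The probabilities $\pi_x$ of disagreement satisfy $\dot\pi\leq\Delta\pi$. Hence $|\nabla_yT_s\sigma_x|\leq(e^{s\Delta})_{xy}$, and
\[
|W_k^{(2)}(x,y)|\leq\tau\,(e^{\tau\Delta})_{xy}+e^{-\lambda\tau}.
\]
By \eqref{reg} and the triangle inequality,
\[
\sum_y(1+|x-y|)^p(\Delta^n)_{xy}\leq C_{p,k}\,n^p(a')^n\qquad(n\geq1).
\]
Therefore $(e^{\tau\Delta})_{xy}\leq C_{p,k}e^{2a'\tau}(1+|x-y|)^{-p}$, with a rate $2a'$ that does not depend on $p$. Take $\tau=\alpha\ln(2+|x-y|)$, choosing first $\alpha$ and then $p$ large. This proves the case $n=2$.

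For $n>2$, let $x_1,x_2$ realize the diameter, and add sources $s_3,\dots,s_n$ at $x_3,\dots,x_n$. Write $z(s)=e^{W_k[J+s]-W_k[J]}$. The function
\[
z(s)^2\,W_k^{(2)}(J+s;x_1,x_2)
\]
is a linear combination of the $3^{n-2}$ exponentials $e^{\theta\cdot s}$ with $\theta_i\in\{0,\pm2\}$. All norms on this finite-dimensional space are equivalent, so the derivatives at $s=0$ are controlled by the maximum over $|s_i|\leq1$. The derivatives of $z^{-2}$ at $0$ are bounded by constants. Hence
\[
|W_k^{(n)}(J;x_1,\dots,x_n)|\leq C_n\sup_{J'}|W_k^{(2)}(J';x_1,x_2)| .
\]
QED.

\section{Random-cluster estimates}\label{appB}

\subsection{Known results}

Let $\beta>\beta_c$, and let $\Lambda_w(x)$ be the box of radius $w$ about $x$. Call it \emph{regular} if it contains a cluster touching all its faces, and this cluster contains every open path in the box of diameter at least $w$. We use three facts.

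\begin{itemize}
\item[(F1)] For large $w$ and any boundary condition on $\Lambda_{2w}(x)$, the box $\Lambda_w(x)$ is regular with probability at least $1-e^{-cw}$. For $d\geq3$ this is due to Pisztora and Bodineau \cite{Pisztora,Bod1}; see \cite[section 3.1]{DGR}. For $d=2$ it follows by planar duality from exponential decay in the subcritical phase with wired boundary condition \cite{DRT}.
\item[(F2)] For $d\geq3$, any two sites of a cube with free boundary condition are connected with probability at least $c>0$, whatever its size. The same statement holds in square slabs of a fixed, sufficiently large thickness \cite{Bod1,Severo}. Two sites of a cube are linked through at most $d$ such slabs, and FKG applies.
\item[(F3)] The infinite-volume measure is unique, and the origin lies in an infinite cluster with probability $m^*$ \cite{Bod2,Raoufi}.
\end{itemize}
We also use that any boundary condition dominates the free one.

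\subsection{Proof of Lemma~\ref{cells}}

All probabilities are conditional on $\xi$. For $x\in\Sigma\cap Q(u^2)$, the box $\Lambda_{2w}(x)$ lies in $Q(u^3)$. By (F1), all the boxes $\Lambda_w(x)$ with such centres are regular, except with probability $CL^de^{-cw}=o(1)$.

Assume that they are. The crossing clusters of boxes with neighbouring centres intersect, and $\Sigma\cap Q(u^2)$ is connected. So these clusters belong to a single cluster $\mathcal K$ in $Q(u^3)$. It contains a long path in $Q(u^1)$, obtained from the boxes between the centres of two opposite neighbours of $u$. It is also connected to every open path of diameter at least $w$ that starts in $\Sigma\cap Q(u^2)$. In case (A) this shows that $u$ is good.

In case (B) we must exclude long paths that avoid $\Sigma$. A long path in $Q(u^2)$ crosses a whole row or column of cells. It therefore traverses, from end to end, one of a bounded number of straight stretches of tube. Each stretch consists of $r\geq cL/w$ consecutive cubes of radius $2w$ centred on $\Sigma$.

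Fix a site $y$ on the first face of a stretch, and reveal the edges cube by cube. Whenever the revealed edges connect $y$ to a site of the next cube, (F2) shows that this site is joined to the centre of that cube, inside it, with conditional probability at least $c$. So the probability that the cluster of $y$ within the stretch traverses it without containing a centre is at most $(1-c)^r$. There are $O(w^{d-1})$ choices of $y$, and the total is $o(1)$. Outside this event, every long path in $Q(u^2)$ is joined to a centre, and hence to $\mathcal K$. So $u$ is good.

Finally let $x\in\Sigma\cap Q_u$. If $x$ is connected to the boundary of $\Lambda_w(x)$ and the boxes above are regular, then $x\in\mathcal K$ and $\mathcal L_x$ occurs. It remains to bound from below the probability of this connection in $\Lambda_{2w}(x)$ with free boundary condition. The connection occurs if $x$ is connected to the boundary of $\Lambda_i(x)$ and all the boxes $\Lambda_l(x)$ with $i\leq l\leq w$ are regular. By (F3) and (F1), the lower limit of its probability as $w\to\infty$ is at least $m^*-\sum_{l\geq i}e^{-cl}$. Let $i\to\infty$. QED.

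\begin{thebibliography}{99}
\bibitem{Wilson} K. G. Wilson and J. Kogut, Phys. Rep. 12 (1974) 75.
\bibitem{Polchinski} J. Polchinski, Nucl. Phys. B 231 (1984) 269.
\bibitem{Wetterich} C. Wetterich, Phys. Lett. B 301 (1993) 90.
\bibitem{Ellwanger} U. Ellwanger, Z. Phys. C 62 (1994) 503.
\bibitem{Morris} T. R. Morris, Int. J. Mod. Phys. A 9 (1994) 2411.
\bibitem{Parola} A. Parola and L. Reatto, Adv. Phys. 44 (1995) 211.
\bibitem{Caillol} J.-M. Caillol, \emph{Exact renormalization group: a new method for blocking the action}, arXiv preprint (March 2009).
\bibitem{Machado} T. Machado and N. Dupuis, arXiv:1004.3651.
\bibitem{Ziebell} J. Ziebell, arXiv:2106.09466.
\bibitem{Berges} J. Berges, N. Tetradis and C. Wetterich, Phys. Rep. 363 (2002) 223.
\bibitem{Caillol2} J.-M. Caillol, arXiv:1109.4024.
\bibitem{Pelaez} M. Pel\'aez and N. Wschebor, arXiv:1510.05709.
\bibitem{Review} N. Dupuis et al., arXiv:2006.04853.
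\bibitem{LPV} D. F. Litim, J. M. Pawlowski and L. Vergara, arXiv:hep-th/0602140.
\bibitem{ABP} J. Alexandre, V. Branchina and J. Polonyi, Phys. Lett. B 445 (1999) 351.
\bibitem{DSS} J. Ding, J. Song and R. Sun, arXiv:2107.09243.
\bibitem{BD} R. Bauerschmidt and B. Dagallier, \emph{Log-Sobolev inequality for near critical Ising models}, Comm. Pure Appl. Math. 77 (2024).
\bibitem{DS} R. L. Dobrushin and S. B. Shlosman, J. Stat. Phys. 46 (1987) 983.
\bibitem{LP} J. L. Lebowitz and O. Penrose, J. Math. Phys. 7 (1966) 98.
\bibitem{GGR} J. Ginibre, A. Grossmann and D. Ruelle, Commun. Math. Phys. 3 (1966) 187.
\bibitem{Usuki} S. Usuki, arXiv:2110.15540.
\bibitem{EFS} A. C. D. van Enter, R. Fern\'andez and A. D. Sokal, J. Stat. Phys. 72 (1993) 879.
\bibitem{ABF} M. Aizenman, D. J. Barsky and R. Fern\'andez, J. Stat. Phys. 47 (1987) 343.
\bibitem{EKZ} R. Eldan, F. Koehler and O. Zeitouni, Probab. Theory Relat. Fields 182 (2022) 1035.
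\bibitem{CE} Y. Chen and R. Eldan, \emph{Localization schemes: a framework for proving mixing bounds for Markov chains}, FOCS 2022.
\bibitem{Jaffard} S. Jaffard, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7 (1990) 461.
\bibitem{Pisztora} A. Pisztora, Probab. Theory Relat. Fields 104 (1996) 427.
\bibitem{DLX} J. Ding, Y. Liu and A. Xia, arXiv:2209.13998.
\bibitem{Timar} \'A. Tim\'ar, arXiv:0711.1713.
\bibitem{SZ} D. W. Stroock and B. Zegarlinski, Commun. Math. Phys. 149 (1992) 175.
\bibitem{Bod1} T. Bodineau, Probab. Theory Relat. Fields 132 (2005) 83.
\bibitem{DGR} H. Duminil-Copin, S. Goswami and A. Raoufi, arXiv:1808.00439.
\bibitem{DRT} H. Duminil-Copin, A. Raoufi and V. Tassion, Ann. of Math. 189 (2019) 75.
\bibitem{Severo} F. Severo, arXiv:2312.06831.
\bibitem{Bod2} T. Bodineau, Probab. Theory Relat. Fields 135 (2006) 153.
\bibitem{Raoufi} A. Raoufi, Ann. Probab. 48 (2020) 760.
\end{thebibliography}

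\end{document}
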